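\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\En}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\ud}{\underline d}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title{Restriction to the finite field paraboloid below the exponent $10/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42B05, 11T24, 52C10}

\begin{abstract}
Let $F$ be a finite field in which $-1$ is not a square. Mockenhaupt and Tao
proved that the extension operator for the paraboloid in $F^3$ maps $L^2$ to
$L^r$ for $r>18/5$, and conjectured that $r\ge 3$ suffices. The best ranges
obtained since are $r>10/3$ for prime fields and $r>32/9$ in general. We prove
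the estimate for $r>454/137=3.3138\ldots$ in prime fields, and for $r\ge10/3$
in general. In prime fields we also obtain the conjectured large value
estimate, up to a factor $|F|^\eps$, for all sets of at most $|F|^2$ points.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the restriction problem for the paraboloid
$$S:=\{(\xi,\xi\cdot\xi):\xi\in F^2\},$$
where $F$ is a finite field in which $-1$ is not a square. Let $d\sigma$ be
the uniform probability measure on $S$, give $F^3$ counting measure, and let
$R^*(2\to r)$ be the best constant in
$$\|(g\,d\sigma)^\vee\|_{L^r(F^3)}\le R^*(2\to r)\,\|g\|_{L^2(S,d\sigma)}.$$
Mockenhaupt and Tao \cite{MT} showed that $R^*(2\to r)$ is bounded
independently of $F$ for $r>18/5$, and conjectured the same for $r=3$, which
would be best possible.

The endpoint $18/5$ was obtained in \cite{LL}, and Lewko \cite{L1} went
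slightly beyond it. In prime fields, better incidence theorems lowered the
exponent to $68/19$ \cite{SdZ}, $32/9$ \cite{RS}, $188/53$ \cite{L3} and
$176/51$ \cite{L5}. Recently Lewko \cite{L6} and, independently, Miao and Xie
\cite{MX} proved the sharp Szemer\'edi--Trotter theorem in prime fields, and
this gives the range $r>10/3$ \cite{L6}. In general fields the best range has
been $r>32/9$ (see \cite{L4} and the account in \cite{L5}).

Our main result, Theorem \ref{main}, is that in prime fields
$$R^*(2\to r)\le C_r\quad\hbox{for all } r>\frac{454}{137}=3.3138\ldots.$$
Two of its ingredients are of interest in themselves. In Section \ref{ts-sec}
we give a short proof that $R^*(2\to10/3)$ is bounded in \emph{every} finite
field in which $-1$ is not a square. In Section \ref{third-sec} we prove, in
prime fields, the large value estimate predicted by the conjecture for all sets
of at most $|F|^2$ points. We do not prove the conjecture itself.

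Both of these arguments stop at sets of size $|F|^{5/2}$. If $10/3$ were sharp,
some extension would concentrate on such a set, and a typical horizontal slice
of the set would contain as many rectangles as its size permits. We show in
Section \ref{energy-sec} that a planar set with so many rectangles has large
sixth order energy on the paraboloid. We then show in Sections \ref{kak-sec}
and \ref{quad-sec} that the slices cannot all have large sixth order energy.
Here a Kakeya estimate controls correlations with linear phases, and expansion
in $SL_2(F)$ controls correlations with quadratic phases. The pieces are
combined in Section \ref{main-sec}. The only deep results we quote are two
incidence theorems, stated below as Theorems \ref{ST} and \ref{GK}.

\section{General notation}

We write $q:=|F|$; we always assume that $-1$ is not a square in $F$, and we
may assume that $q$ is large. We write $X\lesssim Y$ if $X\le CY$ for an
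absolute constant $C$, and $X\lessapprox Y$ if $X\le C_\eps q^\eps Y$ for every
$\eps>0$. From now on all norms $\|\cdot\|_r$ refer to counting measure. For
matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{S^r}$ the Schatten
norm.

Points of $F^3$ are written $z=(x,t)$, or $d=(\ud,d_3)$ on the Fourier side. We
call $t$ the \emph{time} and $F^2\times\{t\}$ a \emph{slice}. We fix a
non-trivial additive character $e$ and put
$\hat h(d):=\sum_z h(z)e(-z\cdot d)$, so that $\|\hat h\|_2^2=q^3\|h\|_2^2$.

For $a\in F^2$ let $a^2:=a\cdot a$ and $\tilde a:=(a,a^2)$. A \emph{direction}
is a one-dimensional subspace $\theta\subset F^2$. Our assumption on $F$ gives
$F^2=\theta\oplus\theta^\perp$. If $\ud\neq0$, then the set
$$\ell_d:=\{a:\tilde a+d\in S\}=\{a:2a\cdot\ud+\ud^2=d_3\}$$
is a line perpendicular to $\ud$. We will twice use the identity
\begin{equation}\label{three}
\tilde a_0-\tilde a_1+\tilde a_2=(m,\,m^2-2\kappa),\quad\hbox{where }
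m:=a_0-a_1+a_2,\ \ \kappa:=(a_0-m)\cdot(a_2-m).
\end{equation}

A line is \emph{rich} for $A\subset F^2$ if it contains more than $2|A|^{1/2}$
points of $A$. Among any $\lceil|A|^{1/2}\rceil$ or fewer rich lines, each has
more than half of its points of $A$ to itself. Hence there are fewer than
$|A|^{1/2}$ rich lines, and
\begin{equation}\label{rich}
\sum_{\ell\ {\rm rich}}|A\cap\ell|\le2|A|.
\end{equation}

\section{The restriction problem}

It is convenient to renormalize. For $f:F^2\to\mathbb C$ define the \emph{wave}
$$u_f(x,t):=q^{-1}\sum_{\xi\in F^2}f(\xi)\,e(x\cdot\xi+t\xi^2),$$
and call it \emph{normalized} if $\|f\|_2=1$. The map $f\mapsto u_f(\cdot,t)$
is unitary for each $t$, and $R^*(2\to r)$ is the supremum of $\|u\|_r$ over
normalized waves $u$. Completing the square gives, for $t\ne s$,
\begin{equation}\label{gauss}
|u(x,t)|=q^{-1}\Big|\sum_{a\in F^2}u(a,s)\,
e\Big(-\frac{(x-a)^2}{4(t-s)}\Big)\Big|.
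\end{equation}
Since $|\sum_xe(b\cdot x+\tau x^2)|\le q$ unless $(b,\tau)=0$, we also have
\begin{equation}\label{gram}
\sum_{x\in F^2}\Big|\sum_{b,\tau}c(b,\tau)e(b\cdot x+\tau x^2)\Big|^2
\le q^2\|c\|_2^2+q\|c\|_1^2 .
\end{equation}

Given a weight $h$ on $F^3$, let $H[h]$ be the operator on $\ell^2(F^2)$ with
$$\langle H[h]f,f'\rangle=\sum_z h\,u_f\,\overline{u_{f'}},\qquad
\hbox{that is,}\qquad
H[h](\xi,\xi')=q^{-2}\hat h(\tilde\xi-\tilde\xi').$$
For $E\subset F^3$ put $\Lambda(E):=\|H[1_E]\|$. This is the largest value of
$\sum_E|u|^2$ for a normalized wave $u$. Unitarity, and the dual form of
\eqref{gram}, give
\begin{equation}\label{triv}
\Lambda(E)\le\min(q,\ 1+|E|/q).
\end{equation}
Up to factors of $q^\eps$, the conjecture says that
$\Lambda(E)\lessapprox|E|^{1/3}$. We use the following standard reduction (cf.\
\cite{MT}).

\begin{lemma}\label{removal}
Let $0<\beta<1$. If $\Lambda(E)\lessapprox|E|^\beta$ for all $E$, then
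$R^*(2\to r)\le C_r$ for all $r>2/(1-\beta)$.
\end{lemma}

\begin{proof}
Using \eqref{triv} when $|E|\le q$, we get
$\Lambda(E)\le C_\eps|E|^{\beta+\eps}$ for all $E$. If $u$ is normalized and
$E_y:=\{|u|^2\ge y\}$, then $y|E_y|\le\Lambda(E_y)$, so
$|E_y|\le C'_\eps y^{-1/(1-\beta-\eps)}$. Now sum over dyadic $y\le1$.
\end{proof}

We will often write $h=h_0+h_1$, where $h_1$ is obtained by averaging $h$ over
each slice. Then $\hat h_0(d)=0$ whenever $\ud=0$, and
\begin{equation}\label{split}
H[h]=H[h_0]+\Big(q^{-2}\sum_zh(z)\Big)I .
\end{equation}

\section{A weighted Tomas--Stein argument}\label{ts-sec}

In this section $q$ need not be prime.

\begin{proposition}\label{weighted}
For every $h:F^3\to\mathbb C$ we have
$\|H[h]\|\lesssim\|h\|_\infty+q^{-1/4}\|h\|_2$.
\end{proposition}

The idea is that $H[h]^2$ decomposes, by \eqref{three}, into point-line
incidence matrices. The spectrum of these matrices is known (cf.\ Vinh
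\cite{V}), and their main terms reassemble into a harmless expression.

\begin{proof}
By Cauchy--Schwarz $\|H[h]\|\le\|H[|h|]\|$, so we may assume $h\ge0$. Let
$\|f\|_2=1$ and $u=u_f$. We claim that
\begin{equation}\label{square}
\|H[h_0]f\|_2^2\le2\sum_z|h_0u|^2+2q^{-1/2}\|h\|_2^2 .
\end{equation}
This suffices. Indeed, put $\lambda:=\|H[h]\|$ and
$\lambda_1:=q^{-2}\sum h\le\min(\lambda,q^{-1/2}\|h\|_2)$. Since
$|h_0|^2\le\|h\|_\infty(h+h_1)$, we get from \eqref{split} and \eqref{square}
that $(\lambda-\lambda_1)^2\le4\|h\|_\infty\lambda+2q^{-1/2}\|h\|_2^2$.

To prove \eqref{square}, expand
$$\|H[h_0]f\|_2^2=q^{-4}\sum_{a_0,a_1,a_2}
\hat h_0(\tilde a_1-\tilde a_0)f(a_0)\,
\overline{\hat h_0(\tilde a_1-\tilde a_2)f(a_2)}$$
and sort the terms by $s:=\tilde a_0-\tilde a_1+\tilde a_2=(m,m^2-2\kappa)$. We
have $\tilde a_1-\tilde a_0=\tilde a_2-s$ and
$\tilde a_1-\tilde a_2=\tilde a_0-s$. So by \eqref{three},
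$$\|H[h_0]f\|_2^2=q^{-4}\sum_{s\in F^3}\ \sum_{x\cdot y=\kappa}
\phi_s(x)\overline{\phi_s(y)},\qquad
\phi_s(x):=f(m+x)\,\overline{\hat h_0(\widetilde{m+x}-s)} .$$
Note that $\phi_s(0)=0$ and $\sum_s\|\phi_s\|_2^2=q^3\|h_0\|_2^2$. Moreover
$\sum_x\phi_s(x)=q\sum_z\overline{h_0(z)}u(z)e(-z\cdot s)$, so that
$\sum_s|\sum_x\phi_s(x)|^2=q^5\sum_z|h_0u|^2$.

Suppose first that $\kappa\ne0$. Let $N$ be the matrix of the relation
$x\cdot y=\kappa$ on $F^2\setminus\{0\}$. Its row sums equal $q$, and
$N^2=qI+J-P$, where $J$ is the all ones matrix and $P\ge0$ is the matrix of the
relation ``$x$ is parallel to $y$''. Hence
$$|\langle N\phi_s,\phi_s\rangle|\le\frac q{q^2-1}\Big|\sum_x\phi_s(x)\Big|^2
+q^{1/2}\|\phi_s\|_2^2,$$
and these $s$ contribute at most $2\sum|h_0u|^2+q^{-1/2}\|h\|_2^2$.

Now suppose $\kappa=0$, so that $s=\tilde m$. The inner sum equals
$\sum_\theta(\sum_{\theta}\phi_s)\overline{(\sum_{\theta^\perp}\phi_s)}$, which
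is at most $\sum_\theta|\sum_\theta\phi_s|^2$ in magnitude. By Cauchy--Schwarz
these $s$ contribute at most
$$q^{-4}\sum_\theta\sum_{\ell\parallel\theta}\Big(\sum_{a\in\ell}|f(a)|^2\Big)
\sum_{a,m\in\ell}|\hat h_0(\tilde a-\tilde m)|^2,$$
where $\ell$ runs over the lines parallel to $\theta$. If
$\ud\in\theta\setminus\{0\}$, then $\ell_d$ meets $\ell$ exactly once, because
$\theta\ne\theta^\perp$. The last sum is therefore
$\sum_{\ud\in\theta}|\hat h_0(d)|^2$, and the total is
$q^{-4}\|\hat h_0\|_2^2\le q^{-1}\|h\|_2^2$.
\end{proof}

\begin{corollary}\label{L4}
If $\|f\|_2\le1$, $u=u_f$ and $y>0$, then
$\sum_{z:\,|u(z)|^2\le y}|u(z)|^4\lesssim y+q^{-1/2}$.
\end{corollary}

\begin{proof}
With $h:=|u|^21_{\{|u|^2\le y\}}$ we have
$\|h\|_2^2=\langle H[h]f,f\rangle\lesssim y+q^{-1/4}\|h\|_2$.
\end{proof}

\begin{theorem}\label{general}
If $F$ is any finite field in which $-1$ is not a square, then
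$R^*(2\to10/3)\lesssim1$.
\end{theorem}

\begin{proof}
Let $u$ be normalized. The points where $|u|^2\le q^{-3/2}$ contribute at most
$q^{-1}\sum|u|^2=1$ to $\sum|u|^{10/3}$. By Corollary \ref{L4}, the points
where $y/2<|u|^2\le y$ contribute $O(y^{2/3}+q^{-1/2}y^{-1/3})$. This sums to
$O(1)$ over dyadic $q^{-3/2}\le y\le1$.
\end{proof}

\section{Third moments}\label{third-sec}

For the rest of the paper $q$ is prime.

\begin{theorem}\label{third}
For every $E\subset F^3$ we have
$\Lambda(E)\lessapprox|E|^{1/3}+(|E|/q)^{2/3}$.
\end{theorem}

For $|E|\le q^2$ this is the conjectured bound. We prove it by computing the
trace of a cube, an idea taken from the work of Guth and Maynard \cite{GM} on
Dirichlet polynomials. To handle collinear triples we need the following.

\begin{theorem}[\cite{L6}, Theorem 1; see also \cite{MX}]\label{ST}
If $q$ is prime, then $m$ points and $n$ lines in $F^2$ have
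$O((mn)^{2/3}+m+n+mn/q)$ incidences.
\end{theorem}

Let $A\subset F^2$ and $|A|=M$. By Theorem \ref{ST}, if
$C(1+M/q)\le k\le2M^{1/2}$ with $C$ large, then $O(M^2/k^3)$ lines contain $k$
or more points of $A$. Counting pairs of points gives
$\sum_\ell(|A\cap\ell|-M/q)^2\le qM$, which takes care of the lines with fewer
than $C(1+M/q)$ points. Thus
\begin{equation}\label{cubes}
\sum_{\ell\ {\rm not\ rich}}\big||A\cap\ell|-M/q\big|^3\lessapprox qM+M^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{third}]
Put $L:=|E|^{1/3}+(|E|/q)^{2/3}$. Splitting $E$ into $O(\log q)$ pieces, we may
assume that it has $T$ non-empty slices $E_t$, each with $M\le|E_t|<2M$. By
\eqref{triv} we may assume that $q^{3/2}\le|E|\le q^{5/2}$.

Let $h=1_E$. We have an orthogonal decomposition $h_0=\sum_\theta h_\theta$,
where $\hat h_\theta$ is the restriction of $\hat h$ to
$\{\ud\in\theta\setminus\{0\}\}$. On a line $\ell$ which lies in the slice at
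time $t$ and is perpendicular to $\theta$, the function $h_\theta$ takes the
constant value
$$g(\ell):=q^{-1}(|E\cap\ell|-|E_t|/q).$$
Write $H_\theta:=H[h_\theta]$. If $\theta_1,\theta_2,\theta_3$ are not all
equal, then
\begin{equation}\label{triangle}
\tr(H_{\theta_1}H_{\theta_2}H_{\theta_3})
=\sum_zh_{\theta_1}h_{\theta_2}h_{\theta_3}.
\end{equation}
Indeed, a triple $d^{(1)}+d^{(2)}+d^{(3)}=0$ with
$\ud^{(i)}\in\theta_i\setminus\{0\}$ has $\ud^{(1)},\ud^{(2)}$ linearly
independent. As $\ell_{d^{(1)}}$ and $\ell_{-d^{(2)}}$ meet exactly once, it
equals
$(\tilde\xi_1-\tilde\xi_2,\tilde\xi_2-\tilde\xi_3,\tilde\xi_3-\tilde\xi_1)$ for
exactly one triple of $\xi_i$. So both sides of \eqref{triangle} equal
$q^{-6}\sum\prod_i\hat h_{\theta_i}(d^{(i)})$. Similarly
$\tr(H[h']^2)=\|h'\|_2^2$ for any partial sum $h'$ of the $h_\theta$.

Next we study a single $H_\theta$. Let $n$ span $\theta$. For the line
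$\ell=\{x\cdot n=c\}\times\{t\}$ define $e_\ell\in\ell^2(F)$ by
$e_\ell(\alpha):=q^{-1/2}e(-c\alpha-tn^2\alpha^2)$. These vectors form an
orthonormal basis for each $t$, and $|\langle e_\ell,e_{\ell'}\rangle|=q^{-1/2}$
for lines in different slices. Under $F^2=\theta\oplus\theta^\perp$ we have
$$H_\theta=B_\theta\otimes I,\qquad
B_\theta:=\sum_{\ell\perp\theta}g(\ell)\,(e_\ell e_\ell^*-I/q);$$
the terms $I/q$ may be inserted because $g$ sums to zero on each slice. Split
$B_\theta=B'_\theta+B''_\theta$, where $B''_\theta$ comes from the lines that
are rich for their slice $E_t$.

The matrices $e_\ell e_\ell^*-I/q$ from different slices are orthogonal in
$S^2$. So, on functions supported in our $T$ slices, the map
$g\mapsto\sum g(\ell)(e_\ell e_\ell^*-I/q)$ has norm at most $1$ from $\ell^2$
to $S^2$, and at most $2T$ from $\ell^\infty$ to $S^\infty$. Interpolating and
using \eqref{cubes},
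\begin{equation}\label{poor}
q\sum_\theta\|B_\theta'\|_{S^3}^3\lessapprox qT\cdot Tq^{-3}(qM+M^2)
\lesssim L^3 .
\end{equation}

On rich lines $0\le g\le1$. Let $m_\theta$ be the sum of $g$ over the rich
lines perpendicular to $\theta$, so that $\sum m_\theta\le2|E|/q$ by
\eqref{rich}. The Gram matrix of the vectors $g(\ell)^{1/2}e_\ell$ has diagonal
entries at most $1$, and its off-diagonal part has $S^2$ norm at most
$q^{-1/2}m_\theta$. Hence
$$\|B_\theta''\|\le1+2q^{-1/2}m_\theta,\qquad
\|B''_\theta\|_{S^2}^2\le m_\theta .$$
Remove the $\lfloor q^{1/2}\rfloor$ directions with the largest $m_\theta$, and
let $\Theta$ be the set of remaining directions. On $\Theta$ we have
$m_\theta\lesssim q^{-3/2}|E|$, so with \eqref{poor} we get
\begin{equation}\label{light}
\sum_{\theta\in\Theta}|\tr H_\theta^3|
\lessapprox L^3+q(1+|E|/q^2)\sum_\theta m_\theta\lesssim L^3 .
\end{equation}
For the removed directions, H\"older's inequality and \eqref{poor} give
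\begin{equation}\label{heavy}
\sum_{\theta\notin\Theta}\|H_\theta\|
\lessapprox q^{1/3}(L^3/q)^{1/3}+q^{1/2}+q^{-3/2}|E|\lesssim L .
\end{equation}

Let $\lambda:=\Lambda(E)$, let $f$ be a corresponding unit eigenvector of
$H[h]$, and put $h':=\sum_\Theta h_\theta$ and $H':=H[h']$. By \eqref{split}
and \eqref{heavy}, either $\lambda\lessapprox L$ or $\|H'f\|_2\ge\lambda/2$. In
the latter case, since $H[h]\ge\lambda ff^*$, we have by \eqref{split} and
\eqref{triangle}
$$\frac{\lambda^3}4\le\tr(H'H[h]H')
=\frac{|E|}{q^2}\|h'\|_2^2+\sum_zh_0h'^2
+\sum_{\theta\in\Theta}\Big(\tr H_\theta^3-\sum_zh_\theta^3\Big).$$
Now $|h_0|,|h_\theta|\le1$ and
$\|h'\|_2^2=\sum_\Theta\|h_\theta\|_2^2\le|E|$. So \eqref{light} shows that the
right-hand side is $\lessapprox L^3$.
\end{proof}

\section{Additive energy}\label{energy-sec}

For $A\subset F^2$, let $\En_k(A)$ be the number of solutions of
$\tilde a_1+\dots+\tilde a_k=\tilde a_{k+1}+\dots+\tilde a_{2k}$ with all
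$a_i\in A$. The quantity $\En_2(A)$ counts rectangles. It is usually estimated
by counting right angles, as in \cite{PS}, \cite{MT}, and this gives
$\En_2(A)\lessapprox|A|^2+|A|^3/q$ \cite{L6}. That bound is sharp for square
grids. We improve it for sets with small $\En_3$, by applying Theorem \ref{ST}
on each fibre of \eqref{three}. The argument is in the spirit of the higher
energy method of Schoen and Shkredov \cite{SS}.

\begin{proposition}\label{energy}
If $A\subset F^2$ and $|A|=M$, then
$$\En_2(A)\lessapprox M^{5/4}\En_3(A)^{1/4}+q^{-1/2}M^{1/2}\En_3(A)^{1/2}
+qM^{3/2}.$$
\end{proposition}

\begin{proof}
Let $r(d)$ be the number of pairs $a,a'\in A$ with $\tilde a-\tilde a'=d$, so
that $\En_2=\sum r(d)^2$. If $d\ne0$ and $r(d)>0$, then
$r(d)\le|A\cap\ell_d|$. For any line $\ell$ we have
$\sum_{d:\,\ell_d=\ell}r(d)\le M$, since $a'$ must be the foot of the
perpendicular from $a$ to $\ell$. So by \eqref{rich}, $d=0$ and the $d$ with
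$r(d)>2M^{1/2}$ together contribute at most $3M^2\le3qM^{3/2}$. It therefore
suffices to bound $|D|\Delta^2$, where $1\le\Delta\le2M^{1/2}$ and
$D:=\{d\neq0:\Delta\le r(d)<2\Delta\}$.

By Cauchy--Schwarz there are at least $(|D|\Delta)^2/M$ triples
$(a_0,a_1,a_2)\in A^3$ with $\tilde a_0-\tilde a_1\in D$ and
$\tilde a_2-\tilde a_1\in D$. Sort them by
$s=\tilde a_0-\tilde a_1+\tilde a_2=(m,m^2-2\kappa)$. If $\kappa=0$ there is a
right angle at $a_1$, so there are at most $2|D|\Delta\cdot q$ such triples. If
$\kappa\ne0$, then $a_0$ and $a_2$ both lie in
$$A_s:=\{a\in A:s-\tilde a\in D\}$$
and satisfy $(a_0-m)\cdot(a_2-m)=\kappa$. Distinct $a_2$ define distinct lines
for $a_0$, so Theorem \ref{ST} bounds the number of triples with this $s$ by
$O(|A_s|^{4/3}+|A_s|^2/q)$.

Clearly $\sum_s|A_s|=M|D|$. Also $\Delta|A_s|$ is at most the number of ways to
write $s=\tilde a_0-\tilde a_1+\tilde a_2$ with $a_i\in A$, so
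$\sum_s|A_s|^2\le\En_3/\Delta^2$. By H\"older's inequality,
$$\frac{|D|^2\Delta^2}M\lesssim(M|D|)^{2/3}\Big(\frac{\En_3}{\Delta^2}\Big)^{1/3}
+\frac{\En_3}{q\Delta^2}+q|D|\Delta .$$
According to which term dominates, we get $(|D|\Delta^2)^4\lesssim M^5\En_3$, or
$(|D|\Delta^2)^2\lesssim M\En_3/q$, or $|D|\Delta^2\lesssim qM\Delta$.
\end{proof}

\section{A Kakeya estimate for waves}\label{kak-sec}

Fix a normalized wave $u=u_f$ and put $w_t(x):=|u(x,t)|^2$. We show that the
autocorrelations
$$P(y,t):=q^2\sum_xw_t(x+y)\,w_t(x),$$
which have mean $1$, are seldom large.

\begin{proposition}\label{kakeya}
For $1\le k\le q$ we have $|\{P\ge k\}|\lesssim q^3/k^2$. In particular
$\sum_{P\le q}P^2\lessapprox q^3$.
\end{proposition}

The point is that $P$ is a non-negative combination of lines which do not
cluster in planes. (Kakeya estimates were applied in a different way, when $-1$
is a square, in \cite{L2}.) We use the following finite field form of the
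Guth--Katz theorem \cite{GK}, due to Pham, Shen, Tran and Xue.

\begin{theorem}[\cite{PSTX}]\label{GK}
Let $q$ be an odd prime. Suppose that we have $n<q^2/6$ distinct lines in
$F^3$, with at most $s$ in any plane. Then for $k\ge3$ the number of points
lying on at least $k$ of the lines is $O((n^{3/2}+ns)/k^2+n/k)$.
\end{theorem}

For $a,b\in F^2$ define the unitary operator
$\rho(a,b)f(\xi):=e(a\cdot(\xi-b/2))f(\xi-b)$. Direct computation gives
\begin{align}
\rho(a,b)\rho(a',b')&=e\big(\tfrac12(a\cdot b'-a'\cdot b)\big)\,
\rho(a+a',b+b'),\label{heis}\\
u_{\rho(a,b)f}(x,t)&=e\big(b\cdot(x+a/2+tb)\big)\,u_f(x+a+2tb,t).\label{gal}
\end{align}

\begin{proof}[Proof of Proposition \ref{kakeya}]
Give the line $l(a,b):=\{(a+2tb,t):t\in F\}$ the weight
$W(a,b):=|\langle\rho(a,b)f,f\rangle|^2\le1$. (These weights are familiar in
quantum information theory; see \cite{GNW}.) Evaluating the inner product on
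the slice at time $t$, by \eqref{gal}, we find
$$W(y-2tb,b)=\Big|\sum_xu(x+y,t)\overline{u(x,t)}\,e(b\cdot x)\Big|^2 .$$
By Plancherel, the lines through $(y,t)$ have total weight $P(y,t)$. Summing in
$y$, all the lines together have weight $q^2$.

The lines in any one plane have total weight at most $q$. Indeed, their
parameters, if there are any, form a set $(a_0,b_0)+\theta\times\theta$ for some
direction $\theta$. Put $f':=\rho(a_0,b_0)f$. For $a,b\in\theta$ we have by
\eqref{heis}
$$W(a_0+a,b_0+b)=\Big|\sum_{\xi\in\theta}e(a\cdot\xi)\sum_{\zeta\in\theta^\perp}
f'(\xi-b+\zeta)\overline{f(\xi+\zeta)}\Big|^2 .$$
The dot product is non-degenerate on $\theta$. So Plancherel in $a$, followed
by Cauchy--Schwarz in $\zeta$, bounds the sum over $a,b\in\theta$ by $q$.

We may assume that $k$ exceeds a large constant. Select the lines $l(a,b)$
independently with probabilities $W(a,b)/12$. By Chernoff's inequality and a
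union bound over the $O(q^3)$ planes, with probability at least $3/4$ we select
fewer than $q^2/6$ lines, with at most $q$ in each plane. Each point with
$P\ge k$ lies on at least $k/24$ selected lines with probability at least
$3/4$. So for some selection Theorem \ref{GK} applies and at least half of
these points lie on $k/24$ or more lines. This gives
$|\{P\ge k\}|\lesssim q^3/k^2+q^2/k$.
\end{proof}

\section{Quadratic phases}\label{quad-sec}

We keep the notation of the previous section, and define
$$\Phi_t(b,\tau):=\sum_xw_t(x)\,e(b\cdot x+\tau x^2).$$
Thus $|\Phi_t|\le1$, and $q^{-3}\sum|\Phi_t|^6$ is the sixth order energy of
the weight $w_t$ on the paraboloid. The aim of this section is

\begin{proposition}\label{flat}
Let $\T\subset F$ have $q/R$ elements, where $R\le q^{1/10}$. Then for some
$t\in\T$ we have $\sum_{b,\tau}|\Phi_t(b,\tau)|^6\lessapprox R^2q^{1/4}$.
\end{proposition}

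A large value of $\Phi_t$ is an approximate symmetry of $u$. We will conjugate
these symmetries by one another, and obtain more of them than Proposition
\ref{weighted} allows. This needs two lemmas. The first is a standard
computation in the Weil representation \cite{W}.

For $v=(v_1,v_2)\in F^2\setminus\{0\}$, the map
$b\mapsto\rho_v(b):=\rho(v_1b,v_2b)$ is a unitary representation of $F^2$, by
\eqref{heis}. So there is a $*$-homomorphism $\varphi\mapsto M_v[\varphi]$,
from functions on $F^2$ to operators, with $M_v[e(b\cdot x)]=\rho_v(b)$. We
have $M_{cv}[\varphi]=M_v[\varphi(c\,\cdot)]$ for $c\in F^\times$.

Put $v_t:=(-2t,1)$ and $v_\infty:=(1,0)$, which identifies $F\cup\{\infty\}$
with the projective line $\mathbb P^1$. By \eqref{gal}, for $t\in F$ the
operator $M_{v_t}[\varphi]$ multiplies $u_f(\cdot,t)$ by $\varphi$; that is, it
equals $H[h]$ for the weight $h$ which is $\varphi$ on that slice and zero
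elsewhere. Let $\omega(v,v'):=v_1v_2'-v_2v_1'$ and
$\U:=\mathbb P^1\times F^2\times F^\times$. For $g=(t,b,\tau)\in\U$ define
$$U_g:=M_{v_t}[e(b\cdot x+\tau x^2)],\qquad
\gamma_g(v'):=v'-2\tau\,\omega(v_t,v')\,v_t .$$
The map $(t,\tau)\mapsto\gamma_g$ is a bijection from
$\mathbb P^1\times F^\times$ to the set $\N$ of unipotent elements other than
the identity in $SL_2(F)$.

\begin{lemma}\label{conj}
For each $g\in\U$ there is a permutation $g'\mapsto g*g'$ of $\U$ such that
$U_g^{-1}U_{g'}U_g$ is a unimodular multiple of $U_{g*g'}$, and
$\gamma_{g*g'}=\gamma_g\gamma_{g'}\gamma_g^{-1}$. If $g'$ has time $t'$, then
$g*g'$ has time $\gamma_gt'$.
\end{lemma}

\begin{proof}
Let $g=(t,b,\tau)$ and $v=v_t$. Fix $v'\ne0$ and write $\omega=\omega(v,v')$.
By \eqref{heis},
$\rho_{v'}(y)^{-1}M_v[\varphi]\rho_{v'}(y)=M_v[\varphi(\cdot+\omega y)]$. Using
this and then \eqref{heis} again,
$$U_g^{-1}\rho_{v'}(y)U_g
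=e(-\omega b\cdot y-\tau\omega^2y^2)\,\rho_{v'}(y)\rho_v(-2\tau\omega y)
=e(-\omega b\cdot y)\,\rho_{\gamma_gv'}(y).$$
By linearity,
$U_g^{-1}M_{v'}[\varphi]U_g=M_{\gamma_gv'}[\varphi(\cdot-\omega b)]$. For
$g'=(t',b',\tau')$, take $v'=v_{t'}$ and write $\gamma_gv'=cv_{t''}$. The
claims then hold with $g*g':=(t'',\,c(b'-2\tau'\omega b),\,c^2\tau')$.
\end{proof}

The second lemma is a quasirandomness estimate of the kind used in \cite{SX},
\cite{BG}.

\begin{lemma}\label{gap}
Let $SL_2(F)$ act on a finite set $\Omega$, with all orbits of size at least
$k$. If $\mu$ is a probability measure on $\N$ and $\phi:\Omega\to\mathbb C$,
then
$$\Big\|\sum_\gamma\mu(\gamma)\,\phi\circ\gamma^{-1}\Big\|_2
\lesssim q^{1/2}\|\mu\|_2\|\phi\|_2+k^{-1/2}\|\phi\|_1 .$$
\end{lemma}

\begin{proof}
The invariant part of $\phi$ has norm at most $k^{-1/2}\|\phi\|_1$. By
Cauchy--Schwarz it is then enough to show that
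$\sum_{\gamma\in\N}|\langle\pi(\gamma)\psi,\psi'\rangle|^2\lesssim q$ for unit
vectors $\psi,\psi'$ in a non-trivial irreducible representation $\pi$. This
sum is $\langle Z(\psi\otimes\bar\psi),\psi'\otimes\bar\psi'\rangle$, where
$Z:=\sum_\N(\pi\otimes\bar\pi)(\gamma)$.

By the character table \cite[\S5.2]{FH}, each non-trivial irreducible character
has degree at least $(q-1)/2$, and its average over $\N$ has modulus at most
$1$. As $\N$ is invariant under conjugation, $Z$ acts as a scalar of size
$O(q)$ on each non-trivial constituent of $\pi\otimes\bar\pi$. On invariant
vectors it acts as $q^2-1$. But by Schur's lemma the invariant parts of
$\psi\otimes\bar\psi$ and $\psi'\otimes\bar\psi'$ have norm
$(\dim\pi)^{-1/2}\lesssim q^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
We first discard some times. By \eqref{triv} there are at most $2q^{1/2}$
points where $|u|^2>q^{-1/2}$, and we discard the times at which they occur.
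Over the remaining times $\sum_t\|w_t\|_2^2\lesssim q^{-1/2}$, by Corollary
\ref{L4}. Discarding at most $|\T|/10$ more times, we may assume that
\begin{equation}\label{K}
q^2\|w_t\|_2^2\le K:=CRq^{1/2}.
\end{equation}
For such $t$ we have $P(y,t)\le K\le q$. Since $w_t\ge0$, Plancherel gives, for
each $\tau$,
$$\sum_b|\Phi_t(b,\tau)|^4\le\sum_b|\Phi_t(b,0)|^4=q^{-2}\sum_yP(y,t)^2 .$$
So by Proposition \ref{kakeya} there is a set $\T_1\subset\T$ with
$|\T_1|\ge|\T|/2$ on which \eqref{K} holds and
\begin{equation}\label{horiz}
\sum_b|\Phi_t(b,\tau)|^4\lessapprox R\quad\hbox{for all }\tau\in F.
\end{equation}

For $t\in\T_1$, the function $K^{-1/2}\Phi_t$ is itself a wave, with data of
norm at most $1$. By Corollary \ref{L4}, the values with $|\Phi_t|^2\le2K/q$
contribute $O(K^3q^{-3/2})=O(R^3)$ to $\sum|\Phi_t|^6$. By \eqref{horiz}, those
with $\tau=0$ contribute $\lessapprox R$. Both amounts are acceptable. By
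dyadic pigeonholing, it thus suffices to prove
\begin{equation}\label{goal}
n\eta^6\lessapprox R^2q^{1/4}
\end{equation}
in the following situation. We have $2K/q\le\eta^2\le1$ and a set
$\T_2\subset\T_1$ with $|\T_2|\gtrapprox q/R$, and for each $t\in\T_2$ we have
a set $S_t\subset F^2\times F^\times$ of exactly $n$ points on which
$|\Phi_t|\ge\eta$. Since $\Phi_t(-b,-\tau)=\overline{\Phi_t(b,\tau)}$, we may
take $S_t=-S_t$.

By \eqref{triv} we have $n\eta^2\le K(1+n/q)$. Let $k$ be the largest number of
points of any $S_t$ with the same $\tau$. With \eqref{horiz} we conclude that
\begin{equation}\label{bessel}
n\eta^2\le2K,\qquad n\le q,\qquad k\lessapprox R\eta^{-4}.
\end{equation}

Put $N:=n|\T_2|$, and let $\mu$ be the uniform probability measure on the $N$
points $(t,b,\tau)$ with $t\in\T_2$ and $(b,\tau)\in S_t$. The functions
$$\varphi_t(x):=\frac1n\sum_{(b,\tau)\in S_t}
\frac{\overline{\Phi_t(b,\tau)}}{|\Phi_t(b,\tau)|}\,e(b\cdot x+\tau x^2)$$
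are real. Let $X$ and $Y$ be the averages over $t\in\T_2$ of
$M_{v_t}[\varphi_t]$ and $M_{v_t}[\varphi_t^2]$ respectively. Then $X$ is
self-adjoint, $\langle Xf,f\rangle\ge\eta$, and $X^2\le Y$. Also $X$ is the
$\mu$-average of unimodular multiples of the $U_g$. So for every $f'$ we have,
by convexity,
$$\|X^2f'\|_2^2\le\|Y^{1/2}Xf'\|_2^2\le\sum_g\mu(g)\|Y^{1/2}U_gf'\|_2^2 ,$$
and therefore
\begin{equation}\label{key}
\eta^4\le\Big\|\sum_g\mu(g)\,U_g^{-1}YU_g\Big\| .
\end{equation}

Now expand $\varphi_t^2$. The terms in which the quadratic phases cancel
contribute an operator $Y_0$ to $Y$, with $\|Y_0\|\le k/n$. The other terms
give $Y-Y_0=\sum_{g'\in\U}c(g')U_{g'}$ with $|c|\le\nu$, where
$$\nu(t,b,\tau):=(nN)^{-1}\,(1_{S_t}*1_{S_t})(b,\tau)\quad\hbox{for }t\in\T_2,$$
and $\nu:=0$ at other times. Note that $\|\nu\|_1\le1$ and
$\|\nu\|_\infty\le1/N$. Let $\varpi$ be the image of $\mu\times\nu$ under
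$(g,g')\mapsto g*g'$, and let $\nu^\flat,\varpi^\flat$ be the marginals of
$\nu,\varpi$ on $\mathbb P^1$. By Lemma \ref{conj} and \eqref{gram},
$$\sum_g\mu(g)\,U_g^{-1}(Y-Y_0)U_g=\sum_{t\in\mathbb P^1}M_{v_t}[h_t],$$
where $\|h_t\|_\infty\le\varpi^\flat(t)$ and
$$\sum_t\|h_t\|_2^2\le Q^2:=q^2\|\varpi\|_2^2+q\|\varpi^\flat\|_2^2 .$$
In particular $\|h_t\|_\infty\le q^{-1/2}Q$. We bound the term $t=\infty$ by
$\|h_\infty\|_\infty$, and the sum of the others by Proposition \ref{weighted}.
Then \eqref{key} gives
\begin{equation}\label{key2}
\eta^4\lesssim k/n+q^{-1/4}Q .
\end{equation}

It remains to estimate $Q$. The image $\bar\mu$ of $\mu$ on $\N$ obeys
$\|\bar\mu\|_2^2\le k/N$. For $\gamma'\in\N$, let $\phi(\gamma')$ be the
$\ell^2$ norm of $\nu$ on the fibre $\{g':\gamma_{g'}=\gamma'\}$, so that
$\|\phi\|_1\le1$ and $\|\phi\|_2^2\le1/N$. By Lemma \ref{conj} and Minkowski's
inequality, the $\ell^2$ norm of $\varpi$ on the fibre over $\gamma'$ is at
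most $\sum_\gamma\bar\mu(\gamma)\phi(\gamma^{-1}\gamma'\gamma)$. The two
conjugacy classes in $\N$ have $(q^2-1)/2$ elements each, so Lemma \ref{gap}
gives
$$\|\varpi\|_2\lesssim(qk)^{1/2}/N+q^{-1}.$$
Similarly $\varpi^\flat=\sum_\gamma\bar\mu(\gamma)\,\nu^\flat\circ\gamma^{-1}$
and $\|\nu^\flat\|_2^2\le n/N$, so Lemma \ref{gap} on $\mathbb P^1$ gives
$$\|\varpi^\flat\|_2\lesssim(qkn)^{1/2}/N+q^{-1/2}.$$
As $n\le q$, we obtain $Q\lesssim1+q^{3/2}k^{1/2}/N$, and \eqref{key2} becomes
$$\eta^4\le C'\big(q^{-1/4}+k/n+q^{5/4}k^{1/2}/N\big).$$

If $\eta^4\le2C'q^{-1/4}$, then \eqref{bessel} gives
$n\eta^6\le2K\eta^4\lesssim Rq^{1/4}$. Otherwise $k\lessapprox Rq^{1/4}$, and
since $N\gtrapprox nq/R$ we get $n\eta^4\lessapprox Rq^{1/4}k^{1/2}$. By
\eqref{bessel} again, $n\eta^6\lessapprox R^{3/2}q^{1/4}$. In both cases
\eqref{goal} holds.
\end{proof}

\section{The restriction theorem in prime fields}\label{main-sec}

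\begin{theorem}\label{main}
Let $F$ be a field of prime order $q\equiv3\pmod4$. Then
$\Lambda(E)\lessapprox|E|^{90/227}$ for all $E\subset F^3$, and
$R^*(2\to r)\le C_r$ for all $r>454/137$.
\end{theorem}

\begin{proof}
The second claim follows from the first by Lemma \ref{removal}. Let
$\beta:=90/227$, and choose a non-empty set $E$ which maximizes
$\Lambda(E)/|E|^\beta$. It suffices to treat this $E$. Write
$\lambda:=\Lambda(E)$. Comparing with a single point, we have
$\lambda\ge|E|^\beta$. If $|E|\le q^{227/92}$, then
$(|E|/q)^{2/3}\le|E|^\beta$ and Theorem \ref{third} finishes the proof. So
assume that $|E|\ge q^{227/92}$, whence $\lambda\ge q^{45/46}$.

Let $f$ be a unit eigenvector of $H[1_E]$ with eigenvalue $\lambda$, and let
$u=u_f$. The points where $|u|^2\le q^{-4}$ are negligible. By dyadic
pigeonholing we find a subset $E'=\bigcup_{t\in\T}A_t\times\{t\}$ of $E$ and
numbers $M,\alpha$ such that
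$$M\le|A_t|<2M,\qquad\alpha/M\le|u|^2<2\alpha/M\ \hbox{ on }E',\qquad
\alpha|\T|\gtrapprox\lambda .$$
Write $|\T|=q/R$. Since $\alpha\le1$, we have $R\le q^{1/10}$. Since
$\Lambda(E')\gtrapprox\lambda$, the maximality of $E$ forces
$|E'|\gtrapprox|E|$. Thus
\begin{equation}\label{params}
\alpha\gtrapprox R\lambda/q,\qquad R|E|/q\lessapprox M\le R|E|/q .
\end{equation}

Let $s\in\T$ be the time given by Proposition \ref{flat}, and let $A:=A_s$.
Since $1_A\le(M/\alpha)w_s$, we have
\begin{equation}\label{upper}
\En_3(A)\le(M/\alpha)^6q^{-3}\sum|\Phi_s|^6
\lessapprox R^2q^{-11/4}(|E|/\lambda)^6 .
\end{equation}

Next we bound $\En_2(A)$ from below. Let $u'=u_{f'}$ be the wave with
$u'(\cdot,s)=u(\cdot,s)1_A$. Then $\langle f',f\rangle=\|f'\|_2^2$ lies between
$\alpha$ and $4\alpha$. Since $H[1_E]\ge\lambda ff^*$, we get
$\sum_E|u'|^2\ge\lambda\alpha^2$. The slice at time $s$ contributes at most
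$4\alpha$, which is negligible because $\lambda\alpha\gtrapprox q^{22/23}$.
Hence, by Cauchy--Schwarz,
$$\sum_{t\ne s}\sum_x|u'(x,t)|^4\gtrsim\lambda^2\alpha^4/|E| .$$
On the other hand, we may use the pseudo-conformal substitution of \cite{MT}.
By \eqref{gauss}, $|u'(x,t)|=q^{-1}|\sum_{a\in A}u(a,s)e(z'\cdot\tilde a)|$,
where $z':=(\frac{x}{2(t-s)},-\frac1{4(t-s)})$ depends injectively on $(x,t)$.
Summing over all $z'\in F^3$ bounds the left-hand side above by
$q^{-1}(2\alpha/M)^2\En_2(A)$. With \eqref{params} we obtain
\begin{equation}\label{lower}
\En_2(A)\gtrsim q\lambda^2\alpha^2M^2/|E|\gtrapprox R^4q^{-3}\lambda^4|E| .
\end{equation}

Inserting \eqref{params}, \eqref{upper} and \eqref{lower} into Proposition
\ref{energy} gives
$$R^4q^{-3}\lambda^4|E|\lessapprox
R^{7/4}q^{-31/16}|E|^{11/4}\lambda^{-3/2}
+R^{3/2}q^{-19/8}|E|^{7/2}\lambda^{-3}+R^{3/2}q^{-1/2}|E|^{3/2}.$$
Since $R\ge1$, it follows that
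$$\lambda\lessapprox q^{17/88}|E|^{7/22}+q^{5/56}|E|^{5/14}+q^{5/8}|E|^{1/8}.$$
When $|E|=q^{227/92}$, the three terms are $q^{45/46}$, $q^{625/644}$ and
$q^{687/736}$, and each is at most $|E|^\beta=q^{45/46}$. The exponents $7/22$,
$5/14$ and $1/8$ are all less than $\beta$, so each term is at most $|E|^\beta$
for larger $E$ as well. Thus $\lambda\lessapprox|E|^\beta$.
\end{proof}

The factor $q^{1/4}$ in Proposition \ref{flat} is probably not needed. Removing
it would only lower the exponent in this argument to $56/17=3.294\ldots$, so the
full conjecture will require further ideas. In prime fields, by Theorem
\ref{third} and \eqref{triv}, what remains is to prove
$\Lambda(E)\lessapprox|E|^{1/3}$ for $q^2<|E|<q^3$; this would give every
$r>3$. Figure \ref{fig} records the present state of the problem.

\begin{figure}[ht]
\begin{tabular}{|l|l|l|l|l|}\hline
Field ($-1$ not a square)&\cite{MT}&Best earlier range&This paper&Conjecture\\
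\hline
prime&$r>18/5$&$r>10/3$ \cite{L6}&$r>454/137$&$r\ge3$\\
arbitrary&$r>18/5$&$r>32/9$ \cite{L4}&$r\ge10/3$&$r\ge3$\\ \hline
\end{tabular}
\caption{Ranges of $r$ for which $R^*(2\to r)$ is bounded.}\label{fig}
\end{figure}

\end{document}
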